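\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\setlist[enumerate]{label=\upshape(\textit{\roman*})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Edge-transitive polytopes are vertex-transitive]
{A short proof that edge-transitive polytopes of dimension at least four
are vertex-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
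G\"oring and Winter proved that an edge-transitive convex polytope of
dimension $d\ge4$ is vertex-transitive. Their proof passes through a long
classification of certain 3-dimensional polyhedra. We give a direct proof
that needs no classification: in a counterexample, a single inequality
between the edge vectors at one vertex would force an impossible 2-face at
a neighboring vertex.

We also give a short, self-contained proof of their more general result,
the classification of the equilateral polytopes that have a bipartite
edge-graph and an edge in-sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a $d$-dimensional convex polytope. We call $P$
\emph{vertex-transitive} or \emph{edge-transitive} if the isometries that
preserve $P$ act transitively on its vertices or on its edges, respectively.

In low dimensions the second property does not imply the first. A non-square
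rhombus is a counterexample, and so are two of the nine edge-transitive
polyhedra (see \cite{GS}), the \emph{rhombic dodecahedron} and the
\emph{rhombic triacontahedron}. G\"oring and Winter showed that the phenomenon
stops there.

\begin{theorem}[\cite{GW}]\label{thm:main}
Every edge-transitive convex polytope of dimension $d\ge4$ is
vertex-transitive.
\end{theorem}

They observed that a counterexample would be \emph{bipartite}: its edges have
equal length, and its vertices lie alternately on two concentric spheres
(Definition~\ref{def:bipartite}). They then determined all bipartite polytopes.
To state the result, recall that a \emph{$\Gamma$-permutahedron} is the convex
hull of an orbit with trivial stabilizers of a finite reflection group $\Gamma$.

\begin{theorem}[\cite{GW}]\label{thm:bipartite}
A bipartite polytope of dimension $d\ge2$ is an edge-transitive $2k$-gon, the
rhombic dodecahedron, the rhombic triacontahedron, or a $\Gamma$-permutahedron.
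\end{theorem}

\begin{corollary}[\cite{GW}]\label{cor:list}
Apart from non-regular $2k$-gons, the rhombic dodecahedron and the rhombic
triacontahedron, all edge-transitive polytopes of dimension $d\ge 2$ are
vertex-transitive.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in
\cite{GW}, which derives it from Theorem~\ref{thm:bipartite}. Most of the
work there lies in dimension three. It involves several tables of
inequalities for pairs of vertex types, Bilinski's classification of rhombic
isohedra \cite{Bil}, the projective uniqueness of polyhedra with an edge
in-sphere \cite{Sachs}, and coordinates for a polyhedron that narrowly fails to
be bipartite. A further ingredient is Winter's classification of inscribed
equilateral zonotopes \cite{Win}.

The proofs below use none of these. For Theorem~\ref{thm:main} we do not
classify anything. At a vertex on the inner sphere the edge vectors are
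pairwise obtuse, and by edge-transitivity each of them has a positive inner
product with their sum. For $d\ge4$ this forces a certain 2-face of the vertex
figure at a neighboring vertex to be a triangle. The third side of that
triangle belongs to a 2-face of $P$ whose angle is too large.

\subsection{Overview}

Section~\ref{sec:polytopes} contains the complete proof of
Theorem~\ref{thm:main}. The notion of a bipartite polytope,
Proposition~\ref{prop:orbits} and the conclusions of Lemma~\ref{lem:faces} come
from \cite{GW}, as does Lemma~\ref{lem:simple} for $d=3$; all are proved here
from scratch. For equal radii we propagate a reflection along edges, an
argument that also appears in work of Aveni on simple uniform polytopes
\cite[Lemma~3.1]{Aveni}. The main new step is Section~\ref{sec:strict}.

Section~\ref{sec:polyhedra} is needed only for Theorem~\ref{thm:bipartite} and
Corollary~\ref{cor:list}. It keeps the spherical angles of \cite{GW}, their
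division into cases and their combinatorial arguments around a hexagon and a
rhombus. The tables are replaced by one estimate (Lemma~\ref{lem:gap}), and the
near-miss is excluded without being constructed.

\section{Bipartite polytopes}\label{sec:polytopes}

Throughout, $P\subset\RR^d$ is a full-dimensional polytope with $d\ge2$. We use
three basic facts (see \cite[Chapters~2 and~3]{Zie}). The edge-graph of a
polytope is connected. A polytope lies in the cone spanned by the edges at any
of its vertices. The $j$-faces of a vertex figure correspond to the
$(j+1)$-faces through that vertex.

\begin{definition}[\cite{GW}]\label{def:bipartite}
$P$ is \emph{bipartite} if its edges have equal length and its vertex set has a
partition $V_1\cup V_2$ such that
\begin{enumerate}
\item every edge joins $V_1$ to $V_2$, and
\item all vertices in $V_i$ have the same norm $r_i$, where $r_1\le r_2$.
\end{enumerate}
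It is \emph{strictly bipartite} if $r_1<r_2$. The elements of $V_i$ are the
\emph{$i$-vertices}.
\end{definition}

\subsection{General observations}

The symmetries of $P$ fix the centroid of its vertices. Whenever we assume
transitivity, we take this point as the origin.

\begin{proposition}\label{prop:orbits}
If $P$ is edge-transitive and not vertex-transitive, then it is bipartite, and
$V_1$ and $V_2$ are its vertex orbits.
\end{proposition}

\begin{proof}
Let $V_1$ and $V_2$ be the orbits of the two ends of some edge. Every edge is an
image of this one, so it has the same length and joins $V_1$ to $V_2$. Hence
$V_1\cup V_2$ contains all vertices. As $P$ is not vertex-transitive, the two
orbits are distinct, and so disjoint. The norm is constant on each orbit.
\end{proof}

From now on $P$ is bipartite, and scaled to have edge length $1$. For a vertex
$x$, let $U(x)$ be the set of \emph{edge vectors} $y-x$, where $y$ runs over the
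neighbors of $x$. If $x\in V_i$, $u\in U(x)$ and $\{i,j\}=\{1,2\}$, then
expanding $\|x+u\|^2=r_j^2$ gives
\begin{equation}\label{eq:t}
\ip xu=-t_i,\qquad\text{where } t_i:=\tfrac12(1+r_i^2-r_j^2).
\end{equation}
Note that $t_1+t_2=1$ and $t_2-t_1=r_2^2-r_1^2\ge0$.

\subsection{The 2-faces and the vertex figures}

Since the edge-graph is bipartite, every 2-face is a $2k$-gon for some $k\ge2$.
For $k=2$ it is a rhombus.

\begin{lemma}\label{lem:faces}
We have $t_1>0$. The angle of a $2k$-gonal 2-face at an $i$-vertex is a number
$\alpha_i(k)$ that depends only on $i$ and $k$ and increases strictly with $k$.
Moreover,
\[
\alpha_1(k)+\alpha_2(k)=2\Big(1-\frac1k\Big)\pi
\qquad\text{and}\qquad
\alpha_2(k)\le\Big(1-\frac1k\Big)\pi\le\alpha_1(k).
\]
Both inequalities are strict if $r_1<r_2$, and both are equalities if $r_1=r_2$.
\end{lemma}

\begin{proof}
Let $c$ be the orthogonal projection of the origin onto the plane of a
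$2k$-gonal 2-face $\sigma$. Let $u,u'$ be the edge vectors of $\sigma$ at an
$i$-vertex $x$. By \eqref{eq:t},
\begin{equation}\label{eq:center}
\ip{c-x}{u}=\ip{c-x}{u'}=t_i,
\qquad\text{so}\qquad
c-x=\frac{t_i}{1+\ip u{u'}}\,(u+u').
\end{equation}
Since $t_2\ge\frac12$, the point $c$ lies strictly inside the angle of $\sigma$
at each 2-vertex. Every edge has a 2-vertex, so $c$ is in the relative interior
of $\sigma$. Now \eqref{eq:center} shows that $t_1>0$ as well.

By \eqref{eq:center}, $c$ lies on all angle bisectors of $\sigma$. It therefore
has the same distance $q$ from all sides, and the angle at an $i$-vertex is
$2\arctan(q/t_i)$. The angle sum of a $2k$-gon gives
\[
\arctan(q/t_1)+\arctan(q/t_2)=(1-1/k)\pi .
\]
The left side increases strictly with $q$, so $q=q_k$ is determined by $k$ and
increases strictly with it. All claims follow from
$\alpha_i(k)=2\arctan(q_k/t_i)$.
\end{proof}

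By \eqref{eq:t}, the set $U(x)$ lies in a hyperplane that misses the origin.
Hence
\[
Q(x):=\conv U(x)
\]
is a vertex figure of $P$ at $x$. It is inscribed in the unit sphere, and a
$2k$-gon at $x\in V_i$ corresponds to an edge of $Q(x)$ of length
$2\sin(\alpha_i(k)/2)$.

\begin{lemma}\label{lem:simple}
The edge vectors at a 1-vertex $v$ are linearly independent. Thus there are $d$
of them, and any $j$ of them span a $j$-face of $P$ at $v$.
\end{lemma}

\begin{proof}
Let $u,u'\in U(v)$ be distinct, and let $u_1,\dots,u_n$ be the neighbors of $u$
in $Q(v)$. Each $u_j$ spans a 2-face with $u$, so $\ip u{u_j}\le0$ by
Lemma~\ref{lem:faces}. Since $Q(v)$ lies in the cone spanned by its edges at
$u$, we can write
\[
u'=(1-\lambda)u+\sum_j\lambda_ju_j,
\qquad\text{with }\lambda_j\ge0\text{ and }\lambda=\sum_j\lambda_j.
\]
Here $\lambda\ge1$, because $u'$ is a vertex of $Q(v)$ other than $u$. Hence
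$\ip u{u'}\le0$.

We finish with the usual argument for simple roots \cite[\S1.3]{Hum}. A linear
dependence can be written as $z=\sum_{u\in A}a_uu=\sum_{u\in B}a_uu$, with
positive coefficients, disjoint sets $A,B\subseteq U(v)$ and $A\ne\emptyset$.
The inner product of the two sums shows $\|z\|^2\le0$, so $z=0$. But
$\ip vz=-t_1\sum_{u\in A}a_u<0$.
\end{proof}

\subsection{The case $r_1=r_2$}

\begin{proposition}\label{prop:equal}
If $r_1=r_2$, then $P$ is vertex-transitive. More precisely, it is a
$\Gamma$-permutahedron.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:faces} all 2-faces are regular. The roles of $V_1$ and $V_2$
can be exchanged, so by Lemma~\ref{lem:simple} any two edges with a common
vertex span a 2-face.

Fix an edge $vw$, and let $R$ be the reflection that exchanges $v$ and $w$. It is
linear, as $\|v\|=\|w\|$. Call a vertex \emph{good} if $R$ maps the edges through
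it to edges of $P$. Call an edge \emph{good} if $R$ maps the 2-faces through it
to 2-faces of $P$.
\begin{itemize}
\item The edge $vw$ is good, because $R$ preserves every regular polygon with
side $vw$.
\item Each end of a good edge $e$ is good, because every edge at this end lies
in a 2-face with $e$.
\item Each edge at a good vertex $x$ is good. Indeed, if $\sigma$ is a 2-face at
$x$, then the images of its two edges at $x$ span a 2-face $\sigma'$. The
regular polygons $R\sigma$ and $\sigma'$ share two consecutive sides, so they
coincide.
\end{itemize}
By connectivity all vertices are good, so $R$ is a symmetry of $P$. The
reflections obtained from all edges generate a finite group $\Gamma$. Again by
connectivity, $\Gamma$ is transitive on the vertices.

For the last claim, note that each generator exchanges $V_1$ and $V_2$. So does
every element of $\Gamma$ of determinant $-1$, and therefore no reflection in
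$\Gamma$ fixes a vertex. In a finite reflection group the stabilizer of a point
is generated by the reflections it contains \cite[\S1.12]{Hum}. Thus the vertex
stabilizers are trivial.
\end{proof}

\subsection{The case $r_1<r_2$}\label{sec:strict}

We need one fact from plane geometry.

\begin{lemma}\label{lem:circle}
Let $T$ be a convex polygon inscribed in a circle. If two sides of minimal
length meet at an acute angle, then $T$ is a triangle.
\end{lemma}

\begin{proof}
Let $\gamma\le\pi$ be the central angle of a shortest side. Suppose that the
vertices cut the circle into four or more arcs. Each arc measures at least
$\gamma$, so $\gamma\le\pi/2$ and no arc measures $2\pi-\gamma$. Two adjacent
shortest sides therefore cut off arcs of measure $\gamma$, and they enclose the
angle $\pi-\gamma\ge\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $d\ge4$ and that $P$ is edge-transitive but not vertex-transitive.
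By Propositions~\ref{prop:orbits} and~\ref{prop:equal}, $P$ is strictly
bipartite.

Choose a 2-face with the largest number $2m$ of sides, and a 1-vertex $v$ on it.
Write $U(v)=\{u_1,\dots,u_d\}$ so that $u_1$ and $u_2$ span this face. Set
$\mu:=-\cos\alpha_1(2)>0$. By Lemmas~\ref{lem:faces} and~\ref{lem:simple}, for
$i\ne j$ we have $\ip{u_i}{u_j}=-\mu$ if $u_i$ and $u_j$ span a rhombus, and
$\ip{u_i}{u_j}<-\frac12$ otherwise.

\emph{Step 1.} A symmetry that maps one edge at $v$ to another must fix $v$,
since it preserves $V_1$. So the stabilizer of $v$ is transitive on $U(v)$. It
also fixes $s:=u_1+\dots+u_d\ne0$. Hence $\ip{u_i}s$ does not depend on $i$, and
\begin{equation}\label{eq:sum}
1+\sum_{j\ne i}\ip{u_i}{u_j}=\ip{u_i}{s}=\frac{\|s\|^2}d>0
\qquad\text{for all }i.
\end{equation}

\emph{Step 2.} By \eqref{eq:sum}, each edge at $v$ lies in at most one 2-face
that is not a rhombus. It follows that every $u_j$ with $j\ge3$ spans a rhombus
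with $u_1$ and a rhombus with $u_2$. (If $m=2$, this holds because all 2-faces
are rhombi.) For $i=1$, inequality \eqref{eq:sum} now reads
$1+\ip{u_1}{u_2}-(d-2)\mu>0$. Since $d\ge4$, we obtain
\begin{equation}\label{eq:acute}
\ip{u_1+u_3}{u_2+u_3}=1+\ip{u_1}{u_2}-2\mu>0 .
\end{equation}

\emph{Step 3.} Consider the 2-vertex $w:=v+u_3$. For $i=1,2$, the rhombus
spanned by $u_i$ and $u_3$ at $v$ has the edge vectors $u_i$ and $-u_3$ at $w$.
Both rhombi lie in the 3-face spanned by $u_1,u_2,u_3$. This 3-face corresponds
to a 2-face $T$ of $Q(w)$ with consecutive vertices
\[
u_1,\quad -u_3,\quad u_2 .
\]
The polygon $T$ is inscribed in a circle. Its two sides at $-u_3$ come from
rhombi, so they have minimal length by Lemma~\ref{lem:faces}. They meet at an
acute angle by \eqref{eq:acute}. By Lemma~\ref{lem:circle}, $T$ is a triangle.

Thus $u_1$ and $u_2$ span a 2-face at $w$, say a $2k$-gon, and $k\le m$ by the
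choice of $m$. Reading off the angle between $u_1$ and $u_2$ first at $v$ and
then at $w$, we arrive at the contradiction
\[
\alpha_1(m)=\alpha_2(k)\le\alpha_2(m)<\alpha_1(m).\qedhere
\]
\end{proof}

\section{Strictly bipartite polyhedra}\label{sec:polyhedra}

We turn to Theorem~\ref{thm:bipartite}, where no symmetry is assumed. Until
Section~\ref{sec:end}, $P\subset\RR^3$ is strictly bipartite, and a \emph{face}
is a 2-face. We show that $P$ is the rhombic dodecahedron or the rhombic
triacontahedron.

\subsection{General observations}

All edge lines have the same distance $\rho$ from the origin, where
$\rho^2=r_1^2-t_1^2=r_2^2-t_2^2$. For $x\in V_i$, the circumcircle of the polygon
$Q(x)$ has center $-(t_i/r_i^2)\,x$ and radius $\rho/r_i<1$. The side of $Q(x)$
that belongs to a $2k$-gon therefore has the central angle
$\beta_i(k)\in(0,\pi]$ given by
\begin{equation}\label{eq:beta}
\sin\frac{\beta_i(k)}2=\frac{r_i}{\rho}\,\sin\frac{\alpha_i(k)}2 .
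\end{equation}
We call $\beta_i(k)$ the \emph{spherical angle} of the face at $x$. We only
consider values of $k$ for which $P$ has a $2k$-gonal face.

\begin{lemma}\label{lem:beta}
The spherical angles have the following properties.
\begin{enumerate}
\item $\beta_i(k)>\alpha_i(k)$, and $\beta_i(k)$ increases strictly with $k$.
\item The spherical angles at any vertex add up to $2\pi$.
\item $\beta_2(k)<\beta_1(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (\textit{i}) follows from \eqref{eq:beta} and Lemma~\ref{lem:faces}.

The circumcenter of $Q(x)$ is a positive multiple of $-x$. So it lies in the
relative interior of $Q(x)$ exactly when the origin is strictly on the inner
side of all face planes through $x$. At a 1-vertex, $Q(x)$ is a triangle whose
squared side lengths lie in $(2,4)$. Such a triangle is acute, so its
circumcenter is an interior point. As every face has a 1-vertex, the origin is
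interior to $P$. Hence every $Q(x)$ has its circumcenter in its relative
interior, which gives (\textit{ii}).

The face planes miss the origin, so $\rho>q_k$ by Pythagoras, with $q_k$ as in
the proof of Lemma~\ref{lem:faces}. By \eqref{eq:beta},
\[
\sin^2\frac{\beta_i(k)}2=\frac{q_k^2}{\rho^2}\cdot
\frac{\rho^2+t_i^2}{q_k^2+t_i^2}.
\]
The last fraction decreases strictly in $t_i$, and (\textit{iii}) follows from
$t_1<t_2$.
\end{proof}

The \emph{type} of a 1-vertex is the unordered triple $\tau=(2k_1,2k_2,2k_3)$ of
the sizes of its faces. By Lemma~\ref{lem:beta}, two entries determine the
third, in the same way at all 1-vertices. Put $K(\tau):=1/k_1+1/k_2+1/k_3$. From
$2\pi=\sum_j\beta_1(k_j)>(3-K(\tau))\pi$ we get $K(\tau)>1$. So the type is
$(4,6,2k)$ with $k\ge3$, or $(4,4,2k)$ with $k\ge2$.

In particular there is a rhombus at every 1-vertex. Its spherical angle is the
smallest of the three, so $\beta_1(2)\le2\pi/3$. Consequently
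\begin{equation}\label{eq:third}
\beta_2(k)\ge\beta_2(2)>\pi-\beta_1(2)\ge\pi/3\qquad\text{for all }k.
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that the sizes of three faces at a 2-vertex $w$ form the type $\tau$ of
some 1-vertex. Let $n$ be the number of further faces at $w$, and let $\delta$
be the sum of their spherical angles at $w$. Then
\[
\delta<2(K(\tau)-1)\pi\qquad\text{and}\qquad 1\le n<6(K(\tau)-1).
\]
\end{lemma}

\begin{proof}
We have $\sum_j\beta_1(k_j)=2\pi=\delta+\sum_j\beta_2(k_j)$. So $\delta>0$ by
Lemma~\ref{lem:beta}\,(\textit{iii}), and $n\ge1$. Adding the two equations and
using $\beta_1(k)+\beta_2(k)>2(1-1/k)\pi$ gives
$4\pi>\delta+2(3-K(\tau))\pi$. This is the bound on $\delta$. The upper bound on
$n$ then follows from \eqref{eq:third}.
\end{proof}

\subsection{The case $\tau=(4,6,2k)$, $k\ge3$}

Suppose that a 1-vertex has this type, and let $\sigma$ be a hexagon through it.
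Every 1-vertex of $\sigma$ lies on a hexagon and a rhombus, so it has the same
type. Of the six faces that share an edge with $\sigma$, three are therefore
rhombi and three are $2k$-gons. These six faces also meet in pairs at the three
2-vertices of $\sigma$. Since three is odd, one such pair consists of a rhombus
and a $2k$-gon. At that vertex Lemma~\ref{lem:gap} gives $1\le n<6/k-1\le1$,
which is absurd.

It follows that all 1-vertices have type $(4,4,2k)$, for one and the same $k$.

\subsection{The case $\tau=(4,4,2k)$, $k\ge3$}

Every edge has a 1-vertex, so a $2k$-gon shares edges only with rhombi. Let $w$
be a 2-vertex of a $2k$-gon. It lies on the two adjacent rhombi and, by
Lemma~\ref{lem:gap}, on exactly one further face. The spherical angle of this
fourth face is $2\pi-2\beta_2(2)-\beta_2(k)$, so its size is the same for all
such $w$.

Suppose that the fourth face is a rhombus $\sigma$, and let $w'$ be the vertex
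of $\sigma$ opposite to $w$. Each 1-vertex of $\sigma$ lies on $\sigma$ and on a
second rhombus through $w$. Its third face is thus a $2k$-gon, and this face
contains the edge to $w'$. So $w'$ lies on two $2k$-gons, and the fourth face at
$w'$ is not a rhombus. This is a contradiction.

Hence rhombi and $2k$-gons alternate around every such $w$, and
$\beta_2(2)+\beta_2(k)=\pi$. Together with Lemma~\ref{lem:gap} this gives
\[
\beta_2(2)<\pi/2<\beta_2(k)<2\pi/k,\qquad\text{so }k=3 .
\]
Let $v$ be a 1-vertex with edge vectors $u_1,u_2,u_3$, where $u_1$ and $u_2$ span
the hexagon. Two rhombi are adjacent at $z:=v+u_3$, so all faces at $z$ are
rhombi. Thus $2\pi/\beta_2(2)$ is an integer. As $\pi/3<\beta_2(2)<\pi/2$, we
conclude that $\beta_2(2)=72^\circ$ and $\beta_2(3)=108^\circ$.

To rule this out, we compute $t_1$ in two ways. Let $D$ be the distance between
the two 1-vertices of a rhombus. Let $D_i$ be the distance between two
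$i$-vertices of a hexagon. The sides of $Q(w)$ have lengths $D$ and $D_1$, with
central angles $72^\circ$ and $108^\circ$. The polygon $Q(z)$ is a regular
pentagon of side $D$ with consecutive vertices $u_1,-u_3,u_2$, and its diagonal
is $\|u_1-u_2\|=D_2$. Therefore
\[
D_1=D\,\frac{\sin54^\circ}{\sin36^\circ}=D\cot36^\circ,
\qquad D_2=2D\cos36^\circ .
\]

Consider an edge $xy$ of a $2j$-gonal face, with $x\in V_1$, and let $c$ be as in
the proof of Lemma~\ref{lem:faces}. The triangle $cxy$ has the angle $\pi/j$ at
$c$, and its shape does not depend on the edge. So the $i$-vertices of the face
are equally spaced on a circle around $c$. By \eqref{eq:center},
\[
t_1=\ip{c-x}{y-x}=\|x-c\|^2-\|x-c\|\,\|y-c\|\cos(\pi/j).
\]
For a rhombus this is $D^2/4$, and for a hexagon it is $D_1^2/3-D_1D_2/6$.
Equating the two values yields
\[
\tfrac34=\cot36^\circ\,(\cot36^\circ-\cos36^\circ).
\]
But $\cot36^\circ>1.37$ and $\cos36^\circ<0.81$, so the right side exceeds
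$0.76$. This case does not occur.

\subsection{The case $\tau=(4,4,4)$}

Now all faces are rhombi. Every 2-vertex has the same degree
$r=2\pi/\beta_2(2)$, and $r\in\{4,5\}$ by Lemma~\ref{lem:gap}.

Cut off each 1-vertex along the equilateral triangle spanned by its three
neighbors. This removes both halves of every rhombus. What remains is the convex
polyhedron $\conv V_2$, bounded by congruent equilateral triangles, with $r$ of
them at each vertex. It is a regular octahedron or a regular icosahedron.

We recover $P$ by placing congruent right pyramids on its faces, of the unique
height at which triangles of neighboring pyramids merge into rhombi. This is the
classical construction of the rhombic dodecahedron ($r=4$) and the rhombic
triacontahedron ($r=5$).

\subsection{Completing the classification}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
By Proposition~\ref{prop:equal} we may assume $r_1<r_2$. If $d=2$, then $P$ is a
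$2k$-gon with equal sides and alternating angles. The reflections in its angle
bisectors are symmetries, and they make it edge-transitive. The case $d=3$ was
settled above.

Let $d\ge4$. Every 3-face is strictly bipartite with respect to the projection
of the origin onto its affine hull, because both squared radii decrease by the
same amount. So every 3-face is a rhombic dodecahedron or a rhombic
triacontahedron. The obtuse face angles of these solids have cosines $-1/3$ and
$-1/\sqrt5$. Hence any four edge vectors at a 1-vertex of $P$ satisfy
\[
\|u_1+u_2+u_3+u_4\|^2\le4-12\cdot\tfrac13=0,
\]
which contradicts Lemma~\ref{lem:simple}.
\end{proof}

Corollary~\ref{cor:list} follows from Theorem~\ref{thm:bipartite} and
Proposition~\ref{prop:orbits}, since $\Gamma$-permutahedra and regular polygons
are vertex-transitive.

\begin{remark}
Theorem~\ref{thm:bipartite} covers all equilateral polytopes with a bipartite
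edge-graph and an \emph{edge in-sphere}, that is, a sphere tangent to every
edge. Indeed, the tangent lengths from the two ends of an edge add up to the
edge length. By connectivity the tangent length is constant on each partition
class, and then so is the distance from the center of the sphere.
\end{remark}

\section{Conclusions and open questions}

For unequal radii, Theorem~\ref{thm:main} comes down to the inequality
$1+\ip{u_1}{u_2}>(d-2)\mu$. The dimension enters only when we replace $d-2$ by
$2$ in \eqref{eq:acute}. The two exceptional polyhedra show how this step fails
for $d=3$: there the polygon $T$ is a square or a regular pentagon, and the
angle in question is $90^\circ$ or $108^\circ$.

G\"oring and Winter \cite{GW} also ask whether a polytope that is both vertex-
and edge-transitive must be transitive on incident vertex-edge pairs. Our
argument relies on the two vertex orbits and says nothing about this question.

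\end{document}
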